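\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathbf F}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Homology of configuration spaces]{On the Homology of Configuration Spaces $C(M,M_0;X)$ without a Euclidean Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the orientable manifolds for which Wu's product formula gives the homology of $C(M,M_0;X)$ for all $X$. When $X$ is a sphere, we compute the homology modulo an odd prime for every compact manifold pair, in terms of cup products.
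\end{abstract}

\maketitle

\section{Introduction.}

This paper is concerned with the homology, over a field $\F$, of the labelled configuration spaces $C(M,M_0;X)$. Wu \cite{Wu} expressed it by a product formula when $(M,M_0)$ has a factor $\R^n$, $n\geq1$. We replace this hypothesis by a necessary and sufficient condition. When $X$ is a sphere we obtain a formula with no condition on the manifold. In particular, this determines the mod $p$ homology of the unordered configuration spaces of all compact even-dimensional manifolds.

Write $\widetilde C^k(M)$ for the space of $k$-tuples of distinct points of $M$, and put $B_k(M)=\widetilde C^k(M)/\Sigma_k$. A point of $C(M,M_0;X)$ is a finite subset of $M$ labelled by points of $X$, where a particle is discarded if it lies in $M_0$ or is labelled by the base point. Filter by the number of particles, and let $D_k(M,M_0;X)$ be the filtration quotients, with $D_0=S^0$. By the stable splitting (\cite[Prop.~3]{Bo}, \cite[\S2]{Wu}),
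$$
H_*C(M,M_0;X)\cong\cH(M,M_0;X):=\bigoplus_{k\geq0}\overline H_*D_k(M,M_0;X).
$$
We call $k$ the \emph{weight}. With $m=\dim M$ and $\beta_q=\dim H_q(M,M_0)$, the product in Wu's formula is
$$
\cC^m(H_*(M,M_0);X)=\bigotimes_q\cH(\R^{m-q};S^qX)^{\otimes\beta_q}.
$$
Its factors were computed by F.~Cohen \cite{Co}. For connected $X$ they are the groups $H_*\Omega^{m-q}S^mX$.

For $X=S^r$, the product formula is due to B\"odigheimer, Cohen and Taylor \cite{BCT} when $m+r$ is odd or $\F$ has characteristic $2$. Rational coefficients are treated in \cite{FT,Kn}. For $m+r$ even and $p$ odd, complete answers were known, as far as we are aware, only for special manifolds. Examples are those of \cite{Co,Wu} and the orientable surfaces with one boundary circle, for which Bianchi and Stavrou \cite{BS} obtained an Ext group over a divided power algebra. For the closed torus there are partial results on $B_k$ with $k\leq2p$ \cite{CZ,IR2}, and chain models for parallelizable manifolds are given in \cite{IR1}. Randal-Williams \cite{RW} presented the compactified configuration spaces as a derived quotient of symmetric products and evaluated this presentation rationally. His presentation is the starting point of Theorem B. Closest to Theorem A, after \cite{Wu}, is the work of Arabia \cite{Ar} and Petersen \cite{Pe} on ordered configurations in spaces where $H^*_c\to H^*$ vanishes; see also \cite{BaS} for the role of Massey products. In characteristic $p$, Petersen's result describes the $\Sigma_k$-action up to a filtration, which does not determine the homology of $D_k$.

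Throughout, $X$ has a nondegenerate base point and $M$ is a compact smooth manifold of dimension $m\geq1$. The compact submanifold $M_0$, possibly empty, has codimension zero and is cut off by a neatly embedded hypersurface. As in the proof in \cite{Wu}, a thinner submanifold is understood to be replaced by a collar or tubular neighbourhood. Put
$$
Y=\overline{M-M_0},\qquad Y_0=Y\cap\partial M .
$$
Let $w$ be the orientation system of $M$ over $\F$, so that $H_j(Y,Y_0;w)\cong H^{m-j}(M,M_0)$. We call $M$ $\F$-\emph{orientable} if $w$ is constant. We call a non-unital differential graded algebra \emph{trivial} if all operations of its minimal $A_\infty$-model \cite{Ka} vanish. This is the strong form of the vanishing of products and Massey products.

\begin{theorem}
Let $M$ be $\F$-orientable with $H_m(M,M_0)=0$. For every $X$, in each degree and weight,
$$
\dim\cH(M,M_0;X)\leq\dim\cC^m(H_*(M,M_0);X).
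$$
Moreover the following are equivalent.
\begin{enumerate}
\item $\cH(M,M_0;X)\cong\cC^m(H_*(M,M_0);X)$, preserving degree and weight, for every $X$.
\item The cochain algebra $C^*(Y,Y_0;\F)$ is trivial.
\end{enumerate}
Both hold if $H_*(M,M_0)\to H_*(M,M_0\cup\partial M)$ is zero. If $M_0=\emptyset$, they hold if and only if the intersection form on $H_*(M;\F)$ is zero.
\end{theorem}

The map in question is zero for $(M,M_0)\times I^n$, $n\geq1$, which gives the additive part of Wu's theorems for orientable $M$. A new example is the $2$-disc bundle over $S^2$ with Euler number $e$: it satisfies (1) exactly when $e=0$ in $\F$. For non-orientable manifolds the statement of \cite{Wu} needs a correction, given in Remark \ref{nonor}.

The second theorem needs some notation. For a non-negatively graded vector space $W$ put
$$
G(W)=\Sym(W_0)\otimes\Lambda(W_{\rm odd})\otimes\Gamma(W_{{\rm even}>0}),
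$$
where $\Gamma$ is the divided power algebra. Let
$$
H=H_*(Y,Y_0;w)\ \text{ in weight }1,\qquad H'=H_*(Y,Y_0;\F)\ \text{ in weight }2 .
$$
The dual of the cup product, followed by multiplication, is a map $\delta:H'\to H\otimes H\to G(H)$. It extends uniquely to a map $G(H')\to G(H)$ preserving products and divided powers.

Fix an odd prime $p$. We identify a list of pairs (degree, weight) with the vector space having a basis of these bidegrees. Let $T$ be the operation on lists which replaces each entry $(s,k)$ by
$$
\begin{cases}
(s+1,k)&\text{if $s$ is odd},\\
(p^is+1,\,p^ik),\ (p^{i+1}s+2,\,p^{i+1}k)\ \text{ for all }i\geq0&\text{if $s$ is even}.
\end{cases}
$$
For $j\geq1$ let $O_j$ be the list $T^{j-1}(1,1)$ with its entry $(j,1)$ removed. Thus $O_1=O_2=0$. Put $\Theta_j=G(O_j)$, and let $\Theta'_j$ be $G(TO_j)$ with all weights doubled.

\begin{theorem}
Let $\F=\F_p$ with $p$ odd, and let $r\geq0$ with $m+r$ even. For any $(M,M_0)$, orientable or not, $\overline H_nD_k(M,M_0;S^r)$ is isomorphic to the part of weight $k$ and total degree $k(m+r)-n$ of
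$$
\Tor^{G(H')}(G(H),\F)\otimes\bigotimes_{j=3}^m\Bigl(\Theta_j^{\otimes\dim H_j}\otimes(\Theta'_j)^{\otimes\dim H'_j}\Bigr).
$$
For $\F=\Q$ the same holds with the factors $\Theta_j,\Theta'_j$ omitted.
\end{theorem}

The rational statement is essentially that of \cite{Kn,RW} and is included for comparison. With \cite{BCT}, Theorem B determines $H_*C(M,M_0;S^r)$ for all $r$ over all fields. The isomorphisms in both theorems are additive, and no naturality is claimed. Since $D_k(M,\emptyset;S^0)=B_k(M)_+$, we obtain the following.

\begin{corollary}\label{cor}
Let $p$ be an odd prime.
\begin{enumerate}
\item If $M$ is closed, orientable and even-dimensional, the groups $H_*(B_k(M);\F_p)$ depend only on the ring $H^*(M;\F_p)$.
\item If $M$ is a connected non-orientable surface, $H_*(B_k(M);\Z)$ has no odd torsion.
\item For the closed torus, $\sum_{k,n}\dim H_n(B_k(S^1\times S^1);\F_p)z^kq^n$ equals
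$$
\Bigl(P_0-\varepsilon\,\frac{z^6q^4(1+q)}{1-z^3}\Bigr)\prod_{i\geq1}\frac{1+z^{2p^i}q^{2p^i-1}}{1-z^{2p^i}q^{2p^i-2}} .
$$
Here $\varepsilon=1$ for $p=3$ and $\varepsilon=0$ for $p\geq5$, and $P_0$ is the rational series, given by
$$
(1-z)P_0=1-z^2q^2+\frac{(1+z^2q)(2zq+zq^2+z^2q^2-z^3q^3+z^4q^5)}{(1-z^2q^2)^2}.
$$
\end{enumerate}
\end{corollary}

The rational Betti numbers in (3) are known \cite{DK}. By (3) and universal coefficients, for $p\geq5$ the $p$-primary torsion of $H_*(B_{2p}(S^1\times S^1);\Z)$ is a nonzero cyclic group concentrated in degree $2p-2$, while $3$-torsion first occurs for seven points. This agrees with the theorems of Idrissi and Roca i Lucio \cite{IR2}, and it settles the case of degree $2p-1$ and the existence of $3$-torsion, which they left open.

Section 2 sets up a simplicial model and recalls what is needed about symmetric powers. Section 3 contains two decomposition theorems for this model. Theorems A and B and the corollary are deduced in Section 4.

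\section{Basic properties of the chain model.}

An \emph{algebra} has a degree and a non-negative weight, is $\F$ in weight zero, and has a differential $d$ of degree $+1$ and weight $0$. In a commutative algebra, elements of odd degree are required to square to zero. The free commutative algebra $S(V)$ is thus polynomial on even generators and exterior on odd ones. We write $(N,\partial)$ for normalized chains and $\pi_*$ for their homology. In a simplicial algebra, an element of degree $t$ and simplicial degree $s$ has total degree $t-s$, and $H$ applied to such an algebra means the cohomology of the total complex.

We use two facts from \cite{Do} freely. A simplicial vector space is determined up to homotopy equivalence by its $\pi_*$, and a map inducing an isomorphism on $\pi_*$ is a homotopy equivalence. Any functor applied degreewise preserves homotopies.

Put $L=\overline H_*(S^mX)$, in weight $1$, and let $A=\F\oplus L$ with $L^2=0$ and $d=0$. A homogeneous basis of $L$ refines the weight to a \emph{multiweight}, which counts the occurrences of each basis element. All constructions below respect multiweights, and each multiweight involves only finitely many basis elements. We may therefore assume $\dim L<\infty$.

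Triangulate $(Y,Y_0)$ and order the vertices. Let $Z_s$ be the set of $s$-simplices, degenerate ones included, which do not lie in $Y_0$. For an algebra $R$ with weight summands $R(k)$ and for $z\in Z_s$, put $R_z=\bigoplus_kR(k)\otimes w_z^{\otimes k}$. If $R$ is commutative, define a simplicial algebra by
$$
\cL(R)_s=\bigotimes_{z\in Z_s}R_z .
$$
A simplicial operator $\alpha$ carries $R_z$ to $R_{\alpha z}$, or acts on it by the augmentation if $\alpha z$ lies in $Y_0$. This is the Loday construction, twisted by $w$. By the K\"unneth theorem $\cL$ preserves quasi-isomorphisms. Its relation to configuration spaces is known; compare \cite{BG,GH}.

\begin{proposition}\label{model}
$\cH(M,M_0;X)\cong H\cL(A)$, preserving degree and multiweight.
\end{proposition}

\begin{proof}
By \cite[Prop.~2.1]{Wu}, $\overline H_*D_k$ is the homology of $B_k(M)$, relative to the configurations meeting $M_0$, with coefficients in the $\Sigma_k$-module $\overline H_*(X)^{\otimes k}$. Each multiweight summand of this module is a signed permutation module, hence self-dual. Fix one, and let $t$ be the degree of the corresponding summand of $L^{\otimes k}$.

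Using collars, replace $M$ and $M_0$ by their interiors. The configurations which miss $\operatorname{int}M_0$ form the closed subset $B_k(Y-Y_0)$ of the $mk$-manifold $B_k(\operatorname{int}M)$. The orientation system of this manifold is $w^{\boxtimes k}\otimes\operatorname{sgn}^m$. So by Poincar\'e--Lefschetz duality, the dual of our summand of $\overline H_nD_k$ is the Borel--Moore homology of $B_k(Y-Y_0)$ in degree $t-n$, with coefficients in the corresponding summand of $(L\otimes w)^{\boxtimes k}$.

Now $B_k(Y-Y_0)$ is the complement in $Y^k/\Sigma_k$ of the simplicial subset of tuples with a repeated entry or an entry in $Y_0$. The $s$-simplices outside this subset are the $k$-element subsets $I\subset Z_s$. The simplicial chains computing the Borel--Moore homology are therefore $\bigoplus_I\bigotimes_{z\in I}(L\otimes w_z)$, which is the weight $k$ part of $\cL(A)_s$.
\end{proof}

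Let $\Omega$ be the free associative algebra on $\xi_1,\xi_2,\dots$, where $\xi_k$ has degree $1$ and weight $k$, and $d\xi_k=\sum_{i+j=k}\xi_i\xi_j$. Let $L^-$ be $L$ with degrees lowered by one, and put
$$
E=\bigoplus_k\Omega(k)\otimes(L^-)^{\otimes k}.
$$
This is a free associative algebra on the spaces $\xi_k\otimes(L^-)^{\otimes k}$. For $k\geq2$, $\Omega(k)$ is the augmented cochain complex of a simplex, so the projection $E\to A$ is a quasi-isomorphism. The next lemma is a version of standard facts on minimal models in local algebra; compare \cite{Av}.

\begin{lemma}\label{minimal}
There are a quasi-isomorphism $R=(S(V),d)\to A$, with $V$ finite-dimensional in each weight and $dV\subset S^{\geq2}(V)$, and a map of algebras $\rho:E\to R$ which is onto on indecomposables.
\end{lemma}

\begin{proof}
Take $V(1)=L$. For $k\geq2$ adjoin generators $V(k)$ which kill a basis of the weight $k$ cohomology of the algebra built so far. This gives a surjective quasi-isomorphism $R\to A$ with decomposable differential. By induction on weight, $E\to A$ lifts to a quasi-isomorphism $\rho:E\to R$. Then $\rho$ induces an isomorphism on the cohomology of bar constructions. The bar construction projects naturally to the shifted indecomposables. So it suffices to show that, for $R$, this projection is onto in cohomology.

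Filter the bar construction of $R$ by total word length in $V$. We get a spectral sequence of coalgebras with first term $\Tor^{S(V)}(\F,\F)$, whose differentials raise word length. This term is a tensor product of exterior coalgebras and tensor coalgebras on one cogenerator each. Its primitives are thus the classes $[v]$, $v\in V$, of word length one. Suppose $d_r$ is the first nonzero differential, and let $c$ have least weight with $d_rc\neq0$. Then $d_rc$ is primitive and has word length at least two, which is impossible. Hence every $[v]$ survives.
\end{proof}

Let $K^{(k)}$ be the simplicial vector space with $K^{(k)}_s=\bigoplus_{z\in Z_s}w_z^{\otimes k}$, so that $\pi_*K^{(k)}=H_*(Y,Y_0;w^{\otimes k})$. Put
$$
K_V=\bigoplus_kK^{(k)}\otimes V(k),\qquad\cE=\pi_*S(K_V).
$$
Graded by total degree and weight, $\cE$ depends only on $L$ and on the graded vector spaces $H_*(Y,Y_0;\F)$ and $H_*(Y,Y_0;w)$.

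\begin{proposition}\label{bound}
$\dim\cH(M,M_0;X)\leq\dim\cE$ in each degree and multiweight.
\end{proposition}

\begin{proof}
We have $\cH\cong H\cL(R)$, and $\cL(R)=S(K_V)$ if $d$ is ignored. The filtration by word length is finite in each weight, and $d$ raises word length. The resulting spectral sequence has first term $\cE$.
\end{proof}

For the rest of this section $\F=\F_p$ with $p$ odd, and simplicial commutative algebras $P$ have no internal degree. The shuffle product makes $NP$ a commutative differential graded algebra with natural divided powers $\gamma_j$ on elements of positive even degree \cite{Ca}. Indeed, $x^j$ is a sum over shuffles, which $\Sigma_j$ permutes freely without changing the terms, and $\gamma_j(x)$ is the sum over the orbits. The usual identities, including $\partial\gamma_j(x)=\partial x\cdot\gamma_{j-1}(x)$, hold because they hold in the torsion-free universal examples over $\Z$. Hence a graded linear map from $W$ to the cycles of $NP$ extends uniquely to a chain map $G(W)\to NP$ preserving products and divided powers.

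Let $K[n]$ be the reduced linearization of the simplicial sphere $(S^1)^{\wedge n}$, and put $\Phi_n=\pi_*\Sym K[n]$, weighted by symmetric degree. A class $x\in\pi_nP$ determines a map $\Sym K[n]\to P$ up to homotopy. So each $\theta\in\Phi_n$ defines a natural operation $x\mapsto\theta(x)$. In particular divided powers pass to $\pi_*P$. The diagonal $K[n]\to K[n]\oplus K[n]$ makes $\Phi_n$ a Hopf algebra; let $\Pi_n$ be its space of primitives. In positive weights there is a suspension $\sigma:\Phi_n\to\Phi_{n+1}$, induced by
$$
y\otimes v_1\cdots v_k\mapsto(y\otimes v_1)\cdots(y\otimes v_k)\qquad(y\text{ a simplex of }S^1).
$$
The following is Cartan's calculation \cite{Ca}, with weights as in \cite{Mi}. We recall how it is obtained in this form.

\begin{proposition}\label{cartan}
For $n\geq1$ we have $\Phi_n=G(\Pi_n)$, the bidegrees of a basis of $\Pi_n$ are listed by $T^{n-1}(1,1)$, and $\sigma$ maps $\Pi_n$ injectively into $\Pi_{n+1}$. Also $\Tor^{G(W)}(\F,\F)\cong G(TW)$ additively for positively graded $W$.
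\end{proposition}

\begin{proof}
The last assertion follows from the standard resolutions over exterior and truncated polynomial algebras, since
$$
\Gamma(u)=\bigotimes_{i\geq0}\F[\gamma_{p^i}u]/(\gamma_{p^i}u)^p .
$$
By Andr\'e's theorem \cite{An}, a connected Hopf algebra with divided powers, of finite type in odd characteristic, is dual to the enveloping algebra of a graded Lie algebra. If it is cocommutative, the Lie algebra is abelian and the Hopf algebra is $G$ of its primitives.

The algebra $\Sym K[n+1]$ is the diagonal of the bar construction on $\Sym K[n]$. Thus $\Phi_1$ is exterior on one class of bidegree $(1,1)$. Assume $\Phi_n=G(\Pi_n)$. A choice of cycles for $\Pi_n$ gives a multiplicative quasi-isomorphism $\Phi_n\to N\Sym K[n]$, whence $\Phi_{n+1}\cong\Tor^{\Phi_n}(\F,\F)$. Andr\'e's theorem now gives $\Phi_{n+1}=G(\Pi_{n+1})$, and comparison of Poincar\'e series gives $\Pi_{n+1}\cong T\Pi_n$. The map $\sigma$ becomes the projection to the indecomposables $\Tor_1$, so it is injective on $\Pi_n$. Its image is primitive because the map $K[1]\to K[1]\otimes K[1]$ induced by the diagonal of $S^1$ is null-homotopic.
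\end{proof}

We identify $O_n$ with the span of the primitives of weight greater than one. The next lemma is the odd-primary counterpart of Dwyer's product formula \cite{Dw}.

\begin{lemma}\label{products}
Let $\theta\in O_n$ have weight $k$. The operation $\theta$ is additive, $\theta(ay)=a^k\theta(y)$ for $a\in\pi_0P$, and $\theta(xy)=0$ if $x$ and $y$ both have positive degree.
\end{lemma}

\begin{proof}
Additivity holds because $\theta$ is primitive, and the second formula holds because $\theta$ lies in $\pi_*\Sym^k$. Let $x,y$ have degrees $i,j>0$. The map $\Sym^kK[i+j]\to P$ defined by $xy$ factors through
$$
\mu_{i,j}:\Sym^k(K[i]\otimes K[j])\to\Sym^kK[i]\otimes\Sym^kK[j],
$$
so it suffices to prove $\mu_{i,j}\theta=0$. Since $\theta$ is primitive and $\mu$ is natural in the second variable, $\mu_{i,j}\theta\in\Phi_i\otimes\Pi_j$. By the formula defining $\sigma$, the maps $\mu$ commute with suspension in either variable. A permutation of circle factors acts on $K[n]$ by $\pm1$ up to homotopy. Therefore
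$$
(1\otimes\sigma^{i-1})\mu_{i,j}\theta=\pm\mu_{i,i+j-1}\sigma^{i-1}\theta=\pm(\sigma^{i-1}\otimes1)\mu_{1,i+j-1}\theta .
$$
The last term is zero, because $\Phi_1$ vanishes in weight $k>1$. By Proposition \ref{cartan}, $1\otimes\sigma^{i-1}$ is injective on $\Phi_i\otimes\Pi_j$.
\end{proof}

\section{Decomposition theorems.}

Let $\F$ again be any field, and consider the weighted cochain algebra
$$
\cA=\bigoplus_{k\geq1}C^*(Y,Y_0;w^{\otimes k}).
$$
If $w$ is constant, then $\cA=C^*(Y,Y_0)\otimes\tau\F[\tau]$ with $\tau$ of degree $0$ and weight $1$, and a minimal model is obtained by the same tensor product. In that case $\cA$ is trivial if and only if $C^*(Y,Y_0)$ is.

Define a simplicial algebra $J$ like $\cL$, but with free products: $J_s$ is the free product of the $\Omega_z$, $z\in Z_s$. Its weight $k$ part is
$$
J(k)=\bigoplus_{k_1+\dots+k_\ell=k}K^{(k_1)}\otimes\dots\otimes K^{(k_\ell)}\qquad(k_i\geq1).
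$$
The degree of a summand is its length $\ell$, and $d$ is the alternating sum of the maps which split one factor by $z\mapsto z\otimes z$.

\begin{lemma}\label{collapse}
The spectral sequence of the length filtration of $J$ collapses at its first term $\pi_*J$ if and only if $\cA$ is trivial.
\end{lemma}

\begin{proof}
The Alexander--Whitney maps are natural and coassociative. They therefore map the total complex of $J(k)$ to the weight $k$ part of the cobar construction on the coalgebra dual to $\cA$. By the Eilenberg--Zilber theorem this is a quasi-isomorphism. So $HJ(k)$ is dual to the weight $k$ cohomology of the bar construction of $\cA$, or equally of its minimal model. The bar construction of the minimal model has the same finite dimension in weight $k$ as $\pi_*J(k)$. Its differential is zero exactly when all the operations vanish.
\end{proof}

\begin{lemma}[Petersen]\label{petersen}
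If $H^*(Y,Y_0;w^{\otimes k})\to H^*(Y;w^{\otimes k})$ is zero for $k=1,2$, then $\cA$ is trivial.
\end{lemma}

\begin{proof}
We repeat the argument of \cite{Pe}. The algebra $\cA$ is an ideal of $\cA'=\bigoplus_{k\geq0}C^*(Y;w^{\otimes k})$. By hypothesis there is a linear map $g:H\cA\to\cA'$ of degree $-1$ such that $dg(x)$ lies in $\cA$ and represents $x$. Work in the convolution algebra of maps to $\cA'$ from the tensor coalgebra on $(H\cA)^-$, with zero differential. The element $f=(1+g)^{-1}dg$ satisfies $df+f^2=0$, takes values in $\cA$, and has linear term $dg$. It is thus an $A_\infty$-quasi-isomorphism to $\cA$ from $H\cA$ with all operations zero.
\end{proof}

\begin{theorem}\label{C}
If $\cA$ is trivial, then $\cH(M,M_0;X)\cong\cE$ for every $X$, preserving degree and multiweight.
\end{theorem}

\begin{proof}
Take $R$ and $\rho$ from Lemma \ref{minimal}. The maps $E_z\to R_z\to\cL(R)_s$ extend to the free product of the $E_z$. In weight $k$ this gives a map of simplicial complexes of vector spaces
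$$
J(k)\otimes(L^-)^{\otimes k}\to\cL(R).
$$
Restricted to length one and projected to word length one, it is the identity of $K^{(k)}$ tensored with a surjection onto $V(k)$. By Lemma \ref{collapse}, every class in $\pi_*K^{(k)}$ is represented by the length one term of a total cycle of $J(k)$.

Consequently $\pi_*K_V$ has a homogeneous basis with the following property. For each basis element $e$, of simplicial degree $s$ and degree $t$, there are $c_0,\dots,c_n\in N\cL(R)$, with $c_i$ of bidegree $(s+i,t+i)$, such that the linear part of $c_0$ represents $e$ and
$$
\partial c_0=0,\qquad dc_i+\partial c_{i+1}=0\quad(i<n),\qquad dc_n=0 .
$$
Here signs are chosen so that $d$ and $\partial$ anticommute.

Let $W$ be the bicomplex having, for each $e$, basis symbols $c_0,\dots,c_n$, $\partial c_1,\dots,\partial c_n$, with differentials given by these equations. It maps to $N\cL(R)$. It also maps onto the bicomplex $\overline W$ spanned by the symbols $c_0$, with both differentials zero. Regard $W$ and $\overline W$ as simplicial objects by the Dold--Kan correspondence. We obtain maps of simplicial algebras
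$$
\cL(R)\longleftarrow S(W)\longrightarrow S(\overline W).
$$

Ignore $d$ for the moment. The classes of the $c_0$ form a basis of $\pi_*W$. So $W\to\overline W$ and the linear part $W\to K_V$ are homotopy equivalences. Hence the right-hand map is an isomorphism on $\pi_*$. So is the left-hand map, since it preserves the word length filtrations and its associated graded is $S(W)\to S(K_V)$.

The degree $t$ is bounded in each weight, so both maps are quasi-isomorphisms of total complexes. As $d=0$ on $S(\overline W)$, we conclude that $H\cL(R)\cong\pi_*S(\overline W)\cong\cE$.
\end{proof}

The second decomposition concerns maps between free algebras. Here $\F$ is $\Q$ or $\F_p$ with $p$ odd, and there is no internal degree. Over $\Q$, $\Sym^k$ is a summand of the $k$-th tensor power, so $\Phi_n$ is $G$ of a single class and we put $O_n=0$. In both cases, for a simplicial vector space $K$ with $\dim\pi_*K<\infty$, the K\"unneth theorem gives
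\begin{equation}\label{free}
\pi_*\Sym K=G(\pi_*K)\otimes G\Bigl(\bigoplus_{j\geq3}\pi_jK\otimes O_j\Bigr),
\end{equation}
where $h\otimes\theta$ stands for $\theta(h)$. Differential Tor is defined by the two-sided bar construction and is invariant under quasi-isomorphisms.

\begin{theorem}\label{D}
Let $P=\Sym K$ and $Q=\Sym K'$, where $K$ and $K'$ have positive weights and finite-dimensional homotopy. For every weight-preserving map of simplicial algebras $\varphi:Q\to P$,
$$
\Tor^{NQ}(NP,\F)\cong\Tor^{\pi_*Q}(\pi_*P,\F),
$$
preserving weight and total degree.
\end{theorem}

\begin{proof}
By \eqref{free}, $\pi_*Q=G(W)$ for some $W$, and likewise for $P$. Choosing cycles for the generators gives quasi-isomorphisms $g_Q:\pi_*Q\to NQ$ and $g_P:\pi_*P\to NP$. They preserve products and divided powers and induce the identity on homology. Consider
$$
f_0=N\varphi\circ g_Q,\qquad f_1=g_P\circ\varphi_*\ :\ G(W)\to NP .
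$$
The two sides of the assertion are $\Tor^{G(W)}(NP,\F)$ for the module structures given by $f_0$ and $f_1$ respectively.

The restrictions of $f_0$ and $f_1$ to $W$ agree in homology, so they are chain homotopic. By the Dold--Kan correspondence there is a simplicial homotopy between them. Its adjoint is a linear map from $W$ to the cycles of $N(P^{\Delta^1})$, whose composites with the two evaluations $P^{\Delta^1}\to P$ are $f_0|_W$ and $f_1|_W$.

Since $P^{\Delta^1}$ is itself a simplicial commutative algebra, this map extends to $f:G(W)\to N(P^{\Delta^1})$, preserving products and divided powers. By uniqueness of such extensions, the composites of $f$ with the evaluations are $f_0$ and $f_1$. The evaluations are weak equivalences. So the two $G(W)$-modules are quasi-isomorphic.
\end{proof}

\section{Proofs of Theorems A and B.}

\begin{proof}[Proof of Theorem A]
\emph{Step 1. The inequality, and $(2)\Rightarrow(1)$.} By duality, each $K^{(k)}$ is homotopy equivalent to $\bigoplus_{q<m}K[m-q]^{\oplus\beta_q}$. Hence
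$$
\cE\cong\bigotimes_{q<m}\bigl(\pi_*S(K[m-q]\otimes V)\bigr)^{\otimes\beta_q}.
$$
The disc of dimension $m-q\geq1$ satisfies the hypothesis of Lemma \ref{petersen}. With labels in $S^qX$ it gives the same $L$, and so the same $V$. Theorem \ref{C} for this disc identifies $\pi_*S(K[m-q]\otimes V)$ with $\cH(\R^{m-q};S^qX)$. Thus $\cE\cong\cC^m(H_*(M,M_0);X)$, preserving multiweights. Now apply Proposition \ref{bound} and Theorem \ref{C} to $(M,M_0)$.

\emph{Step 2. $(1)\Rightarrow(2)$.} Put $U=Y-Y_0$ and $b=\sum\beta_q=\dim H_c^*(U)$. For a simple graph $\mathsf G$ on $\{1,\dots,k\}$, let $U_{\mathsf G}\subset U^k$ consist of the tuples whose entries differ along every edge, and put $h(\mathsf G)=\dim H^*_c(U_{\mathsf G})$.

Let $X$ be a wedge of $k$ two-spheres. The inequality of Step 1 holds in each multiweight, so (1) forces equality in multiweight $(1,\dots,1)$. By the proof of Proposition \ref{model}, this part of $\cH$ has dimension $h$ of the complete graph. Since $\dim H_*\widetilde C^i(\R^j)=i!$ for $j\geq1$, the same part of $\cC^m$ has dimension $b(b+1)\cdots(b+k-1)$.

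We now use deletion and contraction, as in \cite{EH}. Put $u(\mathsf G)=(-1)^k\chi_{\mathsf G}(-b)$, where $\chi_{\mathsf G}$ is the chromatic polynomial. For an edge $e$, the space $U_{\mathsf G}$ is open in $U_{\mathsf G-e}$ with complement $U_{\mathsf G/e}$. Therefore
$$
h(\mathsf G)\leq h(\mathsf G-e)+h(\mathsf G/e),\qquad u(\mathsf G)=u(\mathsf G-e)+u(\mathsf G/e).
$$
For graphs without edges $h=u$. It follows that $h\leq u$ always, and that equality for $\mathsf G$ implies equality for $\mathsf G-e$. We have shown equality for the complete graph. So it holds for the path on $1,\dots,k$, for which $u=b(b+1)^{k-1}$.

In a basis element of $J(k)_s$, repeat the $i$-th simplex $k_i$ times to get a tuple $(z_1,\dots,z_k)\in Z_s^k$. The differential $d$ preserves this tuple. The summand belonging to a tuple is the augmented cochain complex of the simplex on $\{i:z_i=z_{i+1}\}$, and it is acyclic unless this set is empty. So $J(k)$ computes, up to a shift, the Borel--Moore homology of $U_{\rm path}$. Thus
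$$
\dim HJ(k)=b(b+1)^{k-1}=\sum_\ell\binom{k-1}{\ell-1}b^\ell=\dim\pi_*J(k)
$$
for every $k$, and Lemma \ref{collapse} gives (2).

\emph{Step 3. The last two assertions.} Duality identifies $H_*(M,M_0)\to H_*(M,M_0\cup\partial M)$ with $H^*(Y,Y_0)\to H^*(Y)$. If this map is zero, Lemma \ref{petersen} gives (2). For $M_0=\emptyset$ it is the adjoint of the intersection form. This form is the cup product on $H^*(M,\partial M)$ evaluated on the fundamental class, so it vanishes if (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem B]
Here $A=\F[x]/(x^2)$, with $x$ of even degree $m+r$. The internal degree in weight $k$ is $k(m+r)$, so we drop it and compute $\pi_*\cL(A)$. Put
$$
P=\cL(\F[x])=\Sym K^{(1)},\qquad Q=\cL(\F[x^2])=\Sym K^{(2)},
$$
and let $\varphi:Q\to P$ be the inclusion. Each $P_s$ is free over $Q_s$ on the square-free monomials, and $P\otimes_Q\F=\cL(A)$. This is the linear form of the presentation in \cite{RW}. Hence the bar construction $B(P,Q,\F)$ is degreewise a resolution of $\cL(A)$. The shuffle map and Theorem \ref{D} give
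$$
\pi_*\cL(A)\cong\Tor^{NQ}(NP,\F)\cong\Tor^{\pi_*Q}(\pi_*P,\F).
$$

By \eqref{free}, $\pi_*P=G(H)\otimes G(O)$ and $\pi_*Q=G(H')\otimes G(O')$. Here $O=\bigoplus H_j\otimes O_j$ and $O'=\bigoplus H'_j\otimes O_j$, and $h\otimes\theta$ has the product of the weights of $h$ and $\theta$. On $K^{(2)}$ the map $\varphi$ is the diagonal $K^{(2)}\to K^{(1)}\otimes K^{(1)}$ followed by multiplication. So $\varphi_*$ restricts on $G(H')$ to the map defined by $\delta$.

The space $H_0$ has a basis $a_1,\dots,a_c$, indexed by the orientable components of $Y$ which miss $Y_0$. We have $a_i^2=\delta(u_i)$, where $u_i\in H'_0$ is the class of a point of that component. Let $h\in H'_j$, and let $\theta\in O_j$ have weight $k$, so that $k\geq p$. By Lemma \ref{products},
$$
\varphi_*\theta(h)=\theta(\delta h)=\sum_ia_i^k\,\theta(y_i)\qquad\text{for some }y_i\in H_j .
$$
This element lies in the ideal $(a_1^2,\dots,a_c^2)$. So do its divided powers, since $\gamma_l(av)=a^l\gamma_l(v)$ for $a$ of degree zero.

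Both $\pi_*P$ and $\pi_*Q$ are free over $\F[u_1,\dots,u_c]$. Dividing both by the $u_i$ therefore does not change the Tor group. After this division $G(O')$ acts through its augmentation. By the K\"unneth theorem the Tor group is
$$
\Tor^{G(H')/(u_i)}\bigl(G(H)/(a_i^2),\F\bigr)\otimes G(O)\otimes\Tor^{G(O')}(\F,\F).
$$
The same change of rings identifies the first factor with $\Tor^{G(H')}(G(H),\F)$. The second is $\bigotimes\Theta_j^{\otimes\dim H_j}$, and by Proposition \ref{cartan} the third is $\bigotimes(\Theta'_j)^{\otimes\dim H'_j}$. Over $\Q$ we have $O=O'=0$. Proposition \ref{model} completes the proof.
\end{proof}

\begin{remark}\label{nonor}
Orientability cannot be dropped from Theorem A even for products, although it is not among the hypotheses of \cite{Wu}. Take $M=\R P^2\times I^2$, $M_0=\emptyset$, $X=S^2$ and $\F=\Q$. Then $H$ and $H'$ are one-dimensional, in degrees $4$ and $2$. By Theorem B, $\overline H_*D_2$ lies in degrees $4$ and $9$, whereas the product formula predicts $4$ and $7$. Lemma \ref{petersen} and Theorem \ref{C} give the correct statement for all $(M,M_0)\times\R^n$ with $n\geq1$. The homology is $\cE$, and it is determined by $m+n$, $H_*(X)$, $H_*(M,M_0;\F)$ and $H_*(M,M_0;w)$.
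\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (1) is immediate from Theorem B.

In (2), $H_0=0$ and $H'_2=0$, so $\delta=0$ for degree reasons. The answer is $G(H)\otimes\Tor^{G(H')}(\F,\F)$, where $G(H')$ has only polynomial and exterior generators. Its Poincar\'e series is the same over $\F_p$ and over $\Q$. The integral homology is finitely generated, so it has no $p$-torsion.

For (3), record a class of weight $k$ and degree $s$ by $z^kq^{2k-s}$. The space $H$ has a basis $a,x,y,b$ of degrees $0,1,1,2$. After rescaling, $\delta$ sends a basis of $H'$ to $a^2$, $ax$, $ay$ and $u=ab+xy$. Divide by $a^2$ and resolve the two exterior generators of $G(H')$. The Tor group becomes $\Tor^{\Gamma(u)}(\mathcal K,\F)$, where
$$
\mathcal K=\F[a]/(a^2)\otimes\Gamma(b)\otimes\Lambda(x,y)\otimes\Gamma(\tilde x,\tilde y).
$$
The differential is $a\kappa$, where $\kappa$ is the divided power derivation with $\kappa\tilde x=x$ and $\kappa\tilde y=y$. The elements $a$, $b$, $x$, $\tilde x$ are recorded by $zq^2$, $z$, $zq$, $z^2q^2$.

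In $\mathcal K$ we have $u^2=2abxy$ and $\gamma_j(u)=0$ for $j\geq3$. So the generators $\gamma_{p^i}(u)$ with $i\geq1$ act trivially. They contribute all factors of the infinite product except $(1-z^{2p}q^{2p-2})^{-1}$. What remains is the complex
$$
\bigoplus_{i\geq0}\mathcal Ke_i,\qquad e_{2i+1}\mapsto ue_{2i},\quad e_{2i+2}\mapsto u^{p-1}e_{2i+1},
$$
where $e_1$ and $e_2$ are recorded by $z^2q$ and $z^{2p}q^{2p-2}$. Over $\Q$ one has only the cone $C=\mathcal Ke_0\oplus\mathcal Ke_1$.

The homology of $\kappa$ on $\Lambda(x,y)\otimes\Gamma(\tilde x,\tilde y)$ is $\F$. For each divided monomial $f$ in $\tilde x,\tilde y$, choose a homogeneous $\eta_f$ with $\kappa\eta_f=xyf$. Then $H\mathcal K$ is free over $\Gamma(b)$ on
$$
1,\qquad\kappa f\ (f\neq1),\qquad xyf,\qquad af,\qquad a\eta_f .
$$
The last four families together have the series
$$
(2zq-z^3q^3+z^2q^2+zq^2+z^4q^5)/(1-z^2q^2)^2 .
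$$
In homology, multiplication by $u$ kills these families and is injective on $\Gamma(b)\cdot1$. So $HC$ has the series $P_0$, over $\Q$ and over each $\F_p$. For $p\geq5$ we have $u^{p-1}=0$, and the formula follows.

For $p=3$, filter the complex by its shifted copies of $C$. A basis of $HC$ is represented by the products of the $\gamma_j(b)$ with
\begin{gather*}
e_0,\quad\kappa f\,e_0\ (f\neq1),\quad xyf\,e_0\ (f\neq1),\quad af\,e_0,\quad a\eta_f\,e_0,\\
\kappa f\,e_1\pm bf\,e_0\ (f\neq1),\quad xyf\,e_1\pm b\eta_f\,e_0,\quad af\,e_1\pm\eta_f\,e_0,\quad a\eta_f\,e_1 .
\end{gather*}
The coefficient of $e_0$ is killed by $u^2$, except in the first entry of each row. All the other classes are therefore permanent cycles in every copy of $C$. For $\beta\in\Gamma(b)$, the element $u^2\beta f$ is the boundary of $2\beta b\eta_f$, and $u\cdot\beta b\eta_f=\beta b^2a\eta_f$. Since $b^3=0$, the first entry of the second row also gives permanent cycles. Finally,
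$$
b^2\gamma_j(b)=(j+1)(j+2)\gamma_{j+2}(b).
$$
Hence $\gamma_j(b)e_{2i+2}$ is a permanent cycle if $3\nmid j$. If $3\mid j$, its first differential is a nonzero multiple of $\gamma_{j+2}(b)a\eta_1e_{2i}$. The cancelled pairs have the series
$$
\frac{z^6q^4(1+q)}{(1-z^3)(1-z^6q^4)},
$$
which gives the stated correction.
\end{proof}

\end{document}
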